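# Least squares over Hölder balls can concentrate its error: exact uniform rates with applications to transfer learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least squares estimator (LSE) over a ball of $\beta$-Hölder functions on $[0,1]^d$ attains the minimax $L^2$-rate if $\beta>d/2$. For univariate Lipschitz functions strictly inside the ball it is also locally optimal, and this has been conjectured to extend to general $\beta$ and $d$. We show that, over the whole ball, local optimality fails as badly as it can whenever $\beta>1$ is not an integer. A fixed fraction of the integrated squared error can sit on a set of the smallest volume that the smoothness permits. The maximal sup-norm error is therefore of exact order $n^{-2\beta^2/(2\beta+d)^2}$, which is polynomially slower than the minimax rate, and under covariate shift the LSE loses the full likelihood ratio. We also obtain the exact rates for $\beta<d/2$. For $d=1$ and integer $\beta$, in contrast, we prove sup-norm optimality on the whole ball. Thus in univariate regression with $\beta\ge1$, least squares is sup-norm minimax if and only if $\beta$ is an integer.

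## 1. Introduction

Suppose that we observe $n$ independent pairs $(X_i,Y_i)\in[0,1]^d\times\mathbb R$ from the random design regression model
$$Y_i=f_0(X_i)+\varepsilon_i,\qquad i=1,\dots,n.$$
The $X_i$ have distribution $P_X$ with Lebesgue density $p$, and the $\varepsilon_i\sim\mathcal N(0,1)$ are independent of the design. Write $\beta=k+\alpha$ with an integer $k\ge0$ and $0<\alpha\le1$, and set
$$|f|_\beta:=\max_{|\gamma|=k}\ \sup_{x\ne x'}\frac{|\partial^\gamma f(x)-\partial^\gamma f(x')|}{|x-x'|_\infty^\alpha},\qquad \mathcal H^\beta:=\{f\in C^k([0,1]^d):|f|_\beta\le1\}.$$
The least squares estimator (LSE) is any measurable choice of
$$\widehat f_n\in\operatorname*{arg\,min}_{f\in\mathcal H^\beta}\sum_{i=1}^n\big(Y_i-f(X_i)\big)^2 .$$
If $f_0\in\mathcal H^\beta$ and $\beta\neq d/2$, empirical process theory [1] bounds its $L^2$-error by a multiple of
$$\rho_n:=n^{-\beta/(2\beta+d)}\vee n^{-\beta/(2d)}.$$
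For $\beta>d/2$ this is the minimax rate.

Such a bound does not say where the error is located. The location matters if the estimator is used at a given point or under a new covariate distribution. Smoothness alone gives the interpolation bound (see e.g. [3])
$$\|\widehat f_n-f_0\|_\infty\lesssim\rho_n^{2\beta/(2\beta+d)}.\tag{1}$$
It is attained only if a fixed fraction of the squared error forms a single bump. Since the noise is spread evenly over the domain, one would expect (1) to be very crude.

Schmidt-Hieber and Zamolodtchikov [12] confirmed this for $d=\beta=1$. For locally doubling designs and $|f_0|_1\le1-\delta$, they showed that the LSE attains the optimal local rate. In their Section 6.3 they conjecture a local rate for all $\beta>d/2$, which for uniform design is $(\log n/n)^{\beta/(2\beta+d)}$. They also ask whether the margin $\delta$ can be removed, and what happens for $\beta<d/2$. Recent work treats Lipschitz functions in higher dimensions [11, 15]. We are not aware of earlier results that determine the sup-norm error of $\widehat f_n$ for any $\beta>1$.

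We study the LSE uniformly over the class on which it is defined, that is, without a margin. Our main result is that **for every non-integer $\beta>1$ and every $d\ne2\beta$, the bound (1) is attained.** No irregular design is needed, and the large error occurs away from the boundary of the cube. For $\beta>d/2$ the LSE is thus minimax in $L^2$ and polynomially suboptimal in every $L^q$ with $q>2$. We also prove that for $d=1$ and integer $\beta$ the minimax sup-norm rate holds on the whole ball. For $\beta=1$ we remove both the margin and the doubling condition from the main theorem of [12].

The lower bound uses the fact that a Hölder constraint of non-integer order links distant points. We arrange these links into levers, each of which turns an error at one point into an error twice as large at another. A chain of about $\log n$ levers collects the incentive to fit the noise from almost the whole domain and applies it to a very small set.

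Section 2 states the results. Section 3 introduces the levers and gives examples, and Section 4 outlines the proof. Covariate shift is treated in Section 5 and related work in Section 6. The main theorem is proved in Section 7 and the two positive results in the appendix.

***Notation.*** We write $\|\cdot\|_q$ for the norm of $L^q([0,1]^d)$ and $|B|$ for Lebesgue measure. Further, $\langle u,v\rangle_n:=n^{-1}\sum_iu(X_i)v(X_i)$, $\|u\|_n^2:=\langle u,u\rangle_n$, $\langle\varepsilon,u\rangle_n:=n^{-1}\sum_i\varepsilon_iu(X_i)$ and $[x\pm r]:=[x-r,x+r]$. A number is *dyadic* if it is an integer power of two. In the proofs, $c$ and $C$ are positive constants that depend only on $\beta$, $d$ and the bounds on $p$, and may change from line to line. Subscripts such as $C_\eta$ indicate further dependence.

## 2. Main results

Except in Theorem 4, we assume that
$$0<\underline p\le p(x)\le\overline p<\infty\qquad\text{for all }x\in[0,1]^d .$$

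**Theorem 1.** *Let $d\ge1$, and let $\beta>1$ be a non-integer with $\beta\ne d/2$. For every $\xi\in(0,1)$ there are constants $c,C>0$ such that the following holds for all large $n$.*

*(i) For every $f_0\in\mathcal H^\beta$, with probability at least $1-\xi$,*
$$\|\widehat f_n-f_0\|_2\le C\rho_n\qquad\text{and}\qquad\|\widehat f_n-f_0\|_\infty\le C\rho_n^{2\beta/(2\beta+d)}.$$

*(ii) There are $f_0=f_{0,n}\in\mathcal H^\beta$ and a non-random set $B_n\subset[c,1-c]^d$ with $|B_n|\le C\rho_n^{2d/(2\beta+d)}$ such that, with probability at least $1-\xi$,*
$$\int_{B_n}\big(\widehat f_n(x)-f_0(x)\big)^2dx\ge c\rho_n^2 .$$

Part (i) is classical, and the new statement is (ii). We say that a loss has *maximal order* $r_n$ if, for each $\xi$, there are $c,C>0$ with the following property for large $n$. With probability at least $1-\xi$, the loss is at most $Cr_n$ under each $f_0\in\mathcal H^\beta$, and at least $cr_n$ under some $f_0\in\mathcal H^\beta$.

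**Corollary 2.** *In the setting of Theorem 1 and for $2\le q\le\infty$, the loss $\|\widehat f_n-f_0\|_q$ has maximal order $\rho_n^{(2\beta+2d/q)/(2\beta+d)}$. In particular, the sup-norm loss has maximal order*
$$n^{-2\beta^2/(2\beta+d)^2}\quad\text{if }\beta>d/2,\qquad\qquad n^{-\beta^2/(d(2\beta+d))}\quad\text{if }\beta<d/2 .$$

*Proof.* Use $|B_n|^{1/q-1/2}\|u\mathbf 1_{B_n}\|_2\le\|u\|_q\le\|u\|_2^{2/q}\|u\|_\infty^{1-2/q}$. ∎

The minimax rate is $n^{-\beta/(2\beta+d)}$ for $q<\infty$ and $(\log n/n)^{\beta/(2\beta+d)}$ for $q=\infty$, see [14]. The LSE misses it by a power of $n$ for every $q>2$.

Integer smoothness behaves differently.

**Theorem 3.** *Let $d=1$, let $\beta\ge2$ be an integer, and let $p$ be continuous. There is a constant $K=K(\beta,p)$ such that*
$$\sup_{f_0\in\mathcal H^\beta}P_{f_0}\Big(\|\widehat f_n-f_0\|_\infty>K(\log n/n)^{\beta/(2\beta+1)}\Big)\to0 .$$

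For $d=\beta=1$ the design can be arbitrary. The spread function $t_n$ of [12] is defined by $t_n(x)^2P_X([x\pm t_n(x)])=\log n/n$.

**Theorem 4.** *Let $d=\beta=1$. Uniformly over all design distributions with a Lebesgue density and all $f_0\in\mathcal H^1$,*
$$P_{f_0}\big(|\widehat f_n(x)-f_0(x)|\le24\,t_n(x)\text{ for all }x\in[0,1]\big)\to1 .$$

Corollary 2 and Theorems 3 and 4 together give a dichotomy.

**Corollary 5.** *Let $d=1$ and $\beta\ge1$, and let $p$ be continuous and positive. The LSE attains the minimax sup-norm rate uniformly over $\mathcal H^\beta$ if and only if $\beta$ is an integer.*

## 3. Tight pairs and examples of rates

Let $d=1$ and $g=f_0^{(k)}$. Call a pair $(t,t')$ *tight* if $g(t)-g(t')=|t-t'|^\alpha$. If $f_0+u\in\mathcal H^\beta$, every tight pair imposes the constraint
$$u^{(k)}(t)\le u^{(k)}(t').\tag{2}$$
For $\alpha=1$, all pairs between the two points of a tight pair are tight as well, and (2) reduces to local sign conditions on $u^{(k+1)}$. For $\alpha<1$, tight pairs can match two separate intervals of different lengths.

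**Example 1 (A lever).** Let $1<\beta<2$. On $[-R/3,2R/3]$ take $g(t)=(2/3)^{1-\alpha}t^\alpha$ for $t\ge0$ and $g(t)=-(1/3)^{1-\alpha}|t|^\alpha$ for $t<0$. Its Hölder constant is one, and all pairs $(2r,-r)$ are tight. By (2), the function $r\mapsto u(2r)+2u(-r)$ is non-increasing. Its value at $R/3$ is at most its average over $[0,R/3]$, so that
$$u(2R/3)\le-2u(-R/3)+CR^{-1/2}\|u\|_2 .\tag{3}$$
If $u$ is small in $L^2$, a positive error at the left end forces a negative error of about twice that size at the right end.

**Example 2 (Univariate rates).** For $d=1$, the sup-norm rates are $n^{-r}$ up to logarithmic factors, with the following exponents $r$.

| | $\beta=1$ | $\beta\downarrow1$ | $\beta=3/2$ | $\beta\to2,\ \beta\ne2$ | $\beta=2$ |
|---|---|---|---|---|---|
| minimax | $1/3$ | $1/3$ | $3/8$ | $2/5$ | $2/5$ |
| LSE | $1/3$ | $2/9$ | $9/32$ | $8/25$ | $2/5$ |

The exponent of the LSE is discontinuous at each integer. For every $1<\beta<2$, its rate over $\mathcal H^\beta$ is slower than the rate of the Lipschitz LSE over the much richer class $\mathcal H^1$.

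## 4. Proof strategy

This section is an informal outline for $d=1$ and $1<\beta<2$. The error $\widehat u:=\widehat f_n-f_0$ maximizes
$$\mathcal L(u):=2\langle\varepsilon,u\rangle_n-\|u\|_n^2\qquad\text{over }u\in\mathcal H^\beta-f_0 .$$
A value of order $\rho_n^2$ is obtained from bumps of width $h=n^{-1/(2\beta+1)}$ and height $h^\beta$ whose signs follow the noise.

We choose $f_0$ so that each point of a long interval $A$ forms a tight pair with a point very close to some $y_0$. By (2), bumps on $A$ require $u'\gtrsim h^\alpha$ near $y_0$, and hence a displacement of $u$ at $y_0$. This displacement enters a chain of levers.

Each lever doubles the displacement and is about four times shorter than the previous one. The $L^2$-cost of the displacement therefore stays roughly constant, and so does the relative size of the error term in (3). The chain stops at width $w\asymp\rho_n^{2/(2\beta+1)}$, where the height $w^\beta$ is as large as the Hölder constraint allows.

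Two facts have to be proved.

1. *Moving the chain is cheap.* There is a function $u_*$, with $\|u_*\|_2$ a small multiple of $\rho_n$, that makes all bump patterns on $A$ feasible (Lemma 10).
2. *Moving the chain is necessary.* If $u$ is small at the end of the chain, it cannot oscillate on $A$ (Lemma 11).

It follows that the maximizer of $\mathcal L$ moves the chain. To lose no logarithm, we let the levers shrink slightly faster, and the displacements slightly slower, than the critical ratio. Costs and errors then form geometric series. For $\beta>2$ the levers transmit a moment of $u^{(k)}$. For $d\ge2$ they act only inside tubes that narrow along the chain.

Theorem 3 needs a different idea. For integer $\beta$, the first-order conditions hold along a cone generated by truncated powers, and the closure of this cone contains $\widehat u$. Projecting a smoothing kernel onto the cone produces a test function that is an ordinary spline projection of the kernel. The knots depend on the data, but Shadrin's theorem [13] is uniform over all knots.

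## 5. Applications to transfer learning

Suppose that the LSE is evaluated under a target distribution $Q_X$ with $dQ_X/dP_X\le L$, where $L=L_n\ge1$. A change of measure bounds the prediction error by a multiple of $L\rho_n^2$. The factor $L$ is not intrinsic to the problem. Local polynomial estimators have squared error of order $n^{-2\beta/(2\beta+d)}$ at each point, and hence under every target distribution. For the LSE the factor is unavoidable.

**Corollary 6.** *In the setting of Theorem 1, the maximal order of $\int(\widehat f_n-f_0)^2dQ_X$, taken over $f_0\in\mathcal H^\beta$ and over non-random targets with $dQ_X/dP_X\le L$, is*
$$\rho_n^2\,\big(L\wedge\rho_n^{-2d/(2\beta+d)}\big).$$

*Proof.* The upper bound follows from Theorem 1(i). For the lower bound, choose $B\supset B_n$ with $P_X(B)=P_X(B_n)\vee L^{-1}$, take $Q_X=P_X(\cdot\mid B)$, and apply Theorem 1(ii). ∎

The LSE is thus suboptimal as soon as $L_n\to\infty$, however slowly. This happens even for a uniform source distribution, where no region is short of data.

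## 6. Discussion

### 6.1 Earlier results on the least squares estimator

Birgé and Massart [1] constructed special classes on which least squares is suboptimal in $L^2$. Chatterjee [2] described the size of the error through localized Gaussian widths, and Kur, Putterman and Rakhlin [6] traced suboptimality to bias. Kur, Gao, Guntuboyina and Sen [5] proved suboptimality in multivariate convex regression. From [5] we take the idea that the LSE leaves a truth with few feasible perturbations for a nearby function with many. Here we force that move to concentrate.

The closest recent results concern $\beta=1$. Peng [11] extends the perturbation method of [12] and proves sup-norm bounds for the Lipschitz LSE in every dimension, including a lower bound of order $n^{-1/(2d)}$ for $d\ge3$. Wang [15] shows that the maximal $L^2$-error is then already of this order. In Theorem 1 the sup-norm error is polynomially larger than the $L^2$-error, even when the latter is optimal. The special case $q=2$, $\beta<d/2$ of Corollary 2 also shows that the entropy bound is attained for non-integer $\beta>1$.

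Sup-norm rates for concave regression go back to [4]. Lebair and Shen [7] used Shadrin's theorem for shape-constrained B-spline estimators with a tuned number of knots. Theorem 3 shares with their work the identification of faces of a cone with spline spaces. Nested tight pairs are familiar from optimal transport with concave cost [9]. The proof of Theorem 4 adapts the classical level set argument for isotonic regression.

### 6.2 Related work on transfer learning

Minimax rates under covariate shift are studied in [12, 16]. Ma, Pathak and Wainwright [8] construct a kernel class and a source–target pair with bounded likelihood ratio for which norm-constrained least squares is suboptimal. Corollary 6 gives a failure of this kind for the standard Hölder ball and every regular source design, together with its exact size.

### 6.3 Extensions and open problems

The function $f_0$ in Theorem 1 depends on $n$ and has $|f_0|_\beta=1$. Replacing it by $(1-\delta_n)f_0$ with $\delta_n=o(n^{-1/2})$ changes the law of the data by $o(1)$ in total variation. So the rate conjectured in [12] cannot hold with a constant that is uniform in the margin. Theorem 1 makes no claim about a fixed margin $\delta>0$.

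The LSE depends on the actual ball, and not only on the function space. For $d\ge2$ our proof uses that distances are measured in the maximum norm. We do not treat other equivalent norms, the critical case $\beta=d/2$, or integer $\beta$ with $d\ge2$.

## 7. Proof of the exact rate for the LSE

We write $\rho=\rho_n$. Let $h$ be the smallest dyadic number that is at least $n^{-1/(2\beta+d)}$ if $\beta>d/2$, and at least $n^{-1/d}$ if $\beta<d/2$. In both cases
$$nh^d\ge1,\qquad\rho^2\asymp h^\beta(nh^d)^{-1/2},\qquad h^\beta\le C\rho .\tag{4}$$

### Preliminary: noise bounds

This subsection also applies to integer $\beta\neq d/2$.

Given a partition of the cube into boxes, let $\Pi$ be the $L^2$-projection onto the functions that are, on each box, polynomials of degree at most $k$ in each variable. Its kernel $\mathcal K$ vanishes unless both arguments lie in the same box, and is bounded by $C/V$ on a box of volume $V$. Hence $\Pi$ has norm at most $C$ on $L^1$ and on $L^\infty$.

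Put $\Xi(x):=n^{-1}\sum_i\varepsilon_i\mathcal K(X_i,x)$. For $v$ in the range of $\Pi$ and $x$ in a box of volume $V$,
$$\langle\varepsilon,v\rangle_n=\int\Xi v,\qquad\mathrm E\,\Xi(x)^2\le\frac C{nV},\qquad\mathrm E|\Xi(x)|\le C .\tag{5}$$
For the partition into cubes of dyadic side $r$ we write $\Pi_r$ and $\Xi_r$. By Taylor's theorem,
$$\|u-\Pi_ru\|_\infty\le Cr^\beta\qquad\text{if }|u|_\beta\le2 .\tag{6}$$

**Lemma 7.** *Let $\kappa:=\min(\beta,d/2,|\beta-d/2|)$. For each dyadic $N\ge1$ and all large $n$ there is a random variable $Z_N\ge0$ with $\mathrm EZ_N\le CN^{-\kappa}$ such that, for all $u$ with $|u|_\beta\le2$,*
$$\big|\big\langle\varepsilon,\,u-(\Pi_{h/N}-\Pi_{Nh})u\big\rangle_n\big|\le Z_N\,\rho\,(\rho+\|u\|_2).$$

*Proof.* The function in the inner product equals $\Pi_{Nh}u+\sum_{r<h/N}(\Pi_r-\Pi_{2r})u$. By (5) and (6), the term with index $r$ contributes at most $Cr^\beta\|\Xi_r\|_1$, whose mean is at most $Cr^\beta(1\wedge(nr^d)^{-1/2})$. By (4), these means sum to at most $CN^{-\kappa}\rho^2$.

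If $\beta>d/2$, the term $\Pi_{Nh}u$ contributes at most $\|\Xi_{Nh}\|_2\|u\|_2$, and $\mathrm E\|\Xi_{Nh}\|_2\le CN^{-d/2}\rho$.

If $\beta<d/2$, expand this term as $\Pi_1u+\sum_{Nh\le r<1}(\Pi_r-\Pi_{2r})u$. The sum is bounded as before, with mean at most $CN^{\beta-d/2}\rho^2$. The term $\Pi_1u$ contributes at most $\|\Xi_1\|_2\|u\|_2$, and $\mathrm E\|\Xi_1\|_2\le Cn^{-1/2}=o(\rho)$. ∎

**Lemma 8.** *With probability tending to one, uniformly in $f_0\in\mathcal H^\beta$, we have $\|\widehat u\|_2\le C(1+Z_1)\rho$.*

*Proof.* Take a dyadic $r\asymp\rho^{1/\beta}$, so that $nr^d$ grows like a positive power of $n$. Apply Bernstein's inequality to the entries of the empirical Gram matrix of an orthonormal polynomial basis on each cube, and take a union bound. With probability tending to one, $\|v\|_2\le C\|v\|_n$ on the range of $\Pi_r$. Then (6) gives $\|\widehat u\|_2\le C(\|\widehat u\|_n+\rho)$. Since $\mathcal L(\widehat u)\ge0$, Lemma 7 gives $\|\widehat u\|_n^2\le2Z_1\rho(\rho+\|\widehat u\|_2)$. The claim follows. ∎

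By (6), $\|\widehat u\|_\infty\le C(r^{-d/2}\|\widehat u\|_2+r^\beta)$ for every dyadic $r\le1$. Taking $r\asymp\rho^{2/(2\beta+d)}$ and using Lemma 8 proves Theorem 1(i).

### Construction of the levers

From now on $k\ge1$ and $0<\alpha<1$. The construction has two parameters, a dyadic $\eta\le1/8$ and a large number $M$, which are fixed at the end of the proof. All statements are for $M$ above a constant depending on $(\beta,d)$, and for $n$ large in terms of $\eta$ and $M$.

*Scales.* Let $\ell$ be the largest even integer smaller than $k$, and let $\nu:=k-1-\ell\in\{0,1\}$. Put $a_*:=2^{(\ell+1)/(\nu+d/2)}$. For constants $1<a<a_*<b$ specified below, put $\lambda:=(2a)^{\ell+1}$. Define $w$ and $s$ by
$$s=M^{-2k-4}w^\alpha,\qquad s\,w^{k+d/2}=M^{-1/4}\rho .$$
Then $w=C_M\rho^{2/(2\beta+d)}$ and $w/h\to\infty$. Let $J$ be the largest integer with $s\lambda^{-J}\ge h^\alpha$, so that $J\to\infty$. Set
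$$w_j:=a^{J-j}w,\qquad R_j:=b^{J-j}Mw,\qquad s_j:=\lambda^{j-J}s,$$
$$M_j:=R_j/w_j,\qquad\tau_j:=(s_j/w^\alpha)^{1/2},\qquad e_j:=s_jw_j^{k+d/2}.$$
Lever $j$ will have length $R_j$. The displacement at its end will have width $w_j$, $k$-th derivative of size $s_j$, and $L^2$-norm of order $e_j$. By definition,
$$h^\alpha\le s_0<\lambda h^\alpha,\qquad s_jw_j^{\ell+1}=2^{(\ell+1)j}s_0w_0^{\ell+1}.\tag{7}$$

Choose first $b$ and then $a$ close enough to $a_*$, depending only on $(\beta,d)$. We claim that then $R_0\to0$ and, for $0\le j\le J$,
$$M_j\ge M,\qquad\tau_jM_j^{k+2}\le1,\qquad\frac{s_j}{R_j^{\alpha-2}w_j^2}\le\frac{\tau_j}M,\qquad\sum_{j=0}^J\tau_j\le\frac CM,\tag{8}$$
$$\sum_{j=0}^Je_j\le CM^{-1/4}\rho,\qquad\sum_{j=0}^J\frac{M_j^{-\nu-1/2}}{e_j}\le\frac{CM^{-1/4}}\rho .\tag{9}$$

For (8), we have $\tau_JM_J^{k+2}=1$, so the second inequality holds once $(b/a)^{k+2}\le\lambda^{1/2}$. The third follows because its left side is at most $\tau_j^2M_j^2$. The first and the last are immediate.

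The two sums in (9) are geometric, with ratios $(a_*/a)^{\nu+d/2}$ and $(b/a)^{\nu+1/2}(a/a_*)^{\nu+d/2}$. Both ratios exceed one if $a$ is close enough to $a_*$, so the last terms dominate.

Finally, $R_0\le Mw(s/h^\alpha)^{\log b/\log\lambda}$. At $a=b=a_*$ the exponent is $1/(k+d/2)$, and the bound equals $C_M(\rho/h^\alpha)^{1/(k+d/2)}$. This decays like a power of $n$, because $\rho/h^\alpha$ is of order $h^k$ or $h^{(k-\alpha)/2}$. By continuity of the exponent, $R_0\to0$ for $a,b$ near $a_*$.

*The zigzag.* Let $y_{-1}:=0$, $y_0:=1-\eta$, and $y_j:=y_{j-1}+R_j$ for $1\le j\le J+k+1$. All these points are below $1-\eta/2$. Put $I_j:=[y_{j-1},y_j]$ and $\sigma_j:=(-1)^j$.

On each $I_j$ we define a continuous decreasing involution $t\mapsto t^*$, and call $t^*$ the *partner* of $t$. For $j\ge1$, the partners are
$$y_{j-1}+r\quad\text{and}\quad y_j-2r,\qquad0\le r\le R_j/3 .$$
On $I_0$ we set $t^*:=y_0-\theta(t)$ for all $t$ with $t+\theta(t)\le y_0$, where
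$$\theta(t):=\frac{w_0}4\,t^{k+1}+R_0\Big(2+\frac{t-y_0}{R_0}\Big)_+^{k+2}.$$
From this formula,
$$\theta(t)\le R_0/6\quad\Longrightarrow\quad t\le y_0-R_0\ \text{ and }\ t^*-t\ge R_0/2 .\tag{10}$$

Let $g$ be absolutely continuous on $[0,1]$, with $g(y_0)=0$, constant to the right of $y_{J+k+1}$, and with
$$g'(t)=-\sigma_j\,\alpha\,|t-t^*|^{\alpha-1}\qquad\text{on }I_j .$$
Thus $y_j$ is a *valley* of $g$ for even $j$ and a *peak* for odd $j$. Call $t$ *low* if it has a partner at distance at least $w$ at which $g$ is larger, and *high* if it has such a partner at which $g$ is smaller.

The intervals $\mathcal N_j:=[y_j\pm R_{j+1}/6]$, $0\le j\le J+k$, are disjoint. They consist of low points for even $j$ and of high points for odd $j$; for $j=0$ this uses (10). All points of $[0,y_0-2R_0]$ are high. This includes
$$A:=[\eta,1-3\eta].$$
Define the slack of a pair by $S(t,t'):=|t-t'|^\alpha-g(t)+g(t')$.

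**Lemma 9.**

*(i) $S\ge0$, and $|g(t)-g(t^*)|=|t-t^*|^\alpha$ for all partners.*

*(ii) If $t$ is low or $t'$ is high, then $g(t)-g(t')\le r^\alpha-c(r\wedge w)^\alpha$ for all $r\ge|t-t'|$.*

*(iii) Let $1\le j\le J$, and let $t'\in I_j$ have distance between $w_{j-1}$ and $4w_{j-1}$ from the valley of $I_j$. If $t$ is not low, then*
$$S(t,t')\ge cR_j^{\alpha-2}\big(|t-t'^*|\wedge w_{j-1}\big)^2 .$$
*The same bound holds for $S(t',t)$ if "valley" and "low" are replaced by "peak" and "high".*

*(iv) If $t\in A$, $t'$ is not high and $|t'-y_0|\ge w_0/2$, then $S(t,t')\ge cR_0^{\alpha-1}w_0$.*

*Proof.* (i) For $r\le|I_j|$, the set $\{t\in I_j:|t-t^*|\le r\}$ is an interval of length $r$ whose endpoints are partners. So the decreasing rearrangement of $|g'|$ on $I_j$ is $\alpha r^{\alpha-1}$. The integral of $|g'|$ over a subinterval of length $r$ is therefore at most $r^\alpha$, with equality between partners.

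The lengths $|I_j|$ decrease, so $g(y_j)$ is the minimum or the maximum of $g$ on $[y_{j-1},1]$. For $t\in I_j$ and $t'>y_j$, this gives
$$|g(t)-g(t')|\le|g(t)-g(y_j)|\vee|g(t')-g(y_j)|.$$
Backward induction on $j$ now proves $S\ge0$.

(ii) Let $r'\ge w$ be the distance to the relevant partner. By (i), $g(t)-g(t')\le(r+r')^\alpha-r'^\alpha$. The function $r^\alpha+r'^\alpha-(r+r')^\alpha$ increases in both variables, so it is at least $(2-2^\alpha)(r\wedge w)^\alpha$.

(iii) The interval $[t'\pm w_{j-1}]$ lies in $I_j$ and consists of low points, so it does not contain $t$. On it, $|t-\cdot|^\alpha$ is concave and $|g''|\le CR_j^{\alpha-2}$. Hence, for $|r|\le w_{j-1}$,
$$0\le S(t,t'+r)\le S(t,t')+\Delta r+CR_j^{\alpha-2}r^2 .$$
Here $\Delta=\alpha\{\varphi(t'-t)-\varphi(t'-t'^*)\}$ with $\varphi(x):=\operatorname{sign}(x)|x|^{\alpha-1}$. Let $r_0:=|t-t'^*|\wedge w_{j-1}$. Since $R_j/2\le|t'-t'^*|\le R_j$, we have $|\Delta|\ge cR_j^{\alpha-2}r_0$. Now take $r$ to be a small constant times $-\operatorname{sign}(\Delta)r_0$. The second statement follows by applying the same argument to $-g$.

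(iv) If $t'\ge y_0+w_0/2$, then $S(t,y_0)\ge0$ gives
$$S(t,t')\ge g(t')-g(y_0)\ge\big(\alpha R_1^{\alpha-1}w_0/2\big)\wedge\big(R_1^\alpha-R_2^\alpha\big).$$
Otherwise $\tilde t<t'\le y_0-w_0/2$, where $\tilde t:=y_0-2R_0$. We have $\tilde t^*\ge y_0-w_0/4$. On $[\tilde t,\tilde t^*]$ the derivative of $S(t,\cdot)$ is at most $\alpha\eta^{\alpha-1}-\alpha(2R_0)^{\alpha-1}\le-cR_0^{\alpha-1}$. The claim follows from $S(t,\tilde t^*)\ge0$. ∎

### The regression function and a feasible perturbation

Fix a smooth even function $\phi$ with $\mathbf 1_{[-1,1]}\le\phi\le\mathbf 1_{[-2,2]}$.

*Displacements.* Let $\Phi(r):=s_0\phi(2r/w_0)$ and $\mu_m:=\int\Phi(r)r^mdr$. Then $|\mu_m|\le Cs_0w_0^{m+1}$, and $\mu_m=0$ for odd $m$. Fix smooth functions $\omega_m$ supported in $(1,2)$ with $\int\omega_m(r)r^{m'}dr=\mathbf 1(m=m')$ for $0\le m,m'<k$. For $0\le j\le J$ define
$$O_j(r):=\sum_{m=0}^\ell2^{(m+1)j}\mu_m\,w_j^{-m-1}\,\omega_m(r/w_j),$$
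$$V_0:=\Phi-O_0,\qquad V_j(r):=O_{j-1}(-r/2)-O_j(r)\quad(j\ge1).$$
The coefficients in $O_j$ are bounded by $Cs_0(2a)^{(m+1)j}\le Cs_j$. Moreover, $\int O_j(r)r^mdr=2^{(m+1)j}\mu_m$ for all $m<k$.

All moments of $V_j$ of order below $k$ therefore vanish. Hence $V_j=U_j^{(k)}$ for a function $U_j$ supported in $[-4aw_j,2w_j]$, and
$$|U_j^{(m)}|\le Cs_jw_j^{k-m},\qquad m\le k+1 .\tag{11}$$

*Relaxations.* Let $\phi_j(r):=\phi(r/(5aw_j))$. Let $(-1)^m\pi_m$ be the weights of the divided difference at $y_j,\dots,y_{j+k}$, normalized by $\pi_0=1$. The $\pi_m$ are positive. They do not depend on $j$, because these point sets are affine images of each other. Define the compactly supported function $\Psi_j$ by
$$\Psi_j^{(k)}(t)=\sum_{m=0}^k\sigma_{j+m}\,\pi_m\,\phi_j(t-y_{j+m}).$$
This is possible because the right side is orthogonal to all polynomials of degree below $k$. The $m$-th summand is supported in $\mathcal N_{j+m}$, so adding $\Psi_j^{(k)}$ to $g$ raises valleys and lowers peaks. The support of $\Psi_j$ has length at most $CR_j$, and $\|\Psi_j^{(k)}\|_1\le Cw_j$. Consequently,
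$$|\Psi_j^{(m)}|\le CM_j^{k-1}w_j^{k-m},\qquad m\le k+1 .\tag{12}$$

*Tubes.* Write $x=(t,z)$ with $z\in[0,1]^{d-1}$, and put $\bar A:=A\times[0,1]^{d-1}$. Partition $[0,1]^{d-1}$ into cubic *cells* of side $\eta$. Let $T_j$ be the union of the cubes of side $2w_j$ concentric with the cells.

For $j<J$, take a smooth $0\le\chi_j\le1$ that equals one on $T_j$, vanishes outside the concentric cubes of side $4w_j$, and satisfies $|\partial^\gamma\chi_j|\le Cw_j^{-|\gamma|}$ for $|\gamma|\le k+1$. Set $\chi_J:=0$. If $d=1$, the variable $z$ is absent and $\chi_j=1$ for $j<J$.

Let $F$ be the $k$-fold integral of $g$ from $0$. Choose a constant $C_0$ such that $|V_j|+\tau_js_j\phi_j\le C_0s_j\phi_j$ for all $j$. We define
$$f_0(t,z):=F(t)+C_0\sum_{j=0}^Js_j\Psi_j(t)\big(1-\chi_j(z)\big),$$
$$u_*(t,z):=\sum_{j=0}^{J-1}\big[\sigma_jU_j(t-y_j)+\tau_js_j\Psi_j(t)\big]\chi_j(z).$$
By (8), (11) and (12), the $j$-th summand of $u_*$ has $L^2$-norm at most $C_\eta e_j$. So (9) gives
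$$\|u_*\|_2\le C_\eta M^{-1/4}\rho .\tag{13}$$

**Lemma 10 (Moving the chain).** *There is $c_0=c_0(\beta,d)\in(0,1)$ with the following property. Let $\zeta$ be smooth and vanish outside $\bar A$, with $|\partial^\gamma\zeta|\le c_0h^{\beta-|\gamma|}$ for $|\gamma|\le k+1$. Then $f_0$ and $f_0+u_*+\zeta$ belong to $\mathcal H^\beta$.*

*Proof.* Let $f$ be one of the two functions, and put $G:=f-F$. Take $x=(t,z)$ and $x'=(t',z')$, and let $r:=|x-x'|_\infty$. For $|\gamma|=k$, the bounds (8), (11) and (12) give
$$\begin{aligned}|\partial^\gamma G(x)-\partial^\gamma G(x')|&\le C\sum_{j=0}^Js_jM_j^{k-1}\Big(1\wedge\frac rw\Big)+Cc_0h^\alpha\Big(1\wedge\frac rh\Big)\\&\le C(M^{-1}+c_0)(r\wedge w)^\alpha .\end{aligned}\tag{14}$$
This settles all derivatives other than $\partial_t^k$, since they annihilate $F$.

Let $v:=\partial_t^kG$. It remains to show that $g(t)-g(t')+v(x)-v(x')\le r^\alpha$. If $t$ is low or $t'$ is high, this follows from (14) and Lemma 9(ii). So assume that $t$ is not low and $t'$ is not high. It suffices to prove
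$$v(x)-v(x')\le S(t,t').\tag{15}$$

For $f=f_0$, we have $\sigma_jv\ge0$ above each $\mathcal N_j$, and $v=0$ elsewhere. Thus $v(x)\le0\le v(x')$, and (15) holds.

Now let $f=f_0+u_*+\zeta$. Above $A$ we have $v\le s_0$. Above $\mathcal N_j$ with $j\ge J$ we have $\sigma_jv\ge0$. Above $\mathcal N_j$ with $j\le J$, the choice of $C_0$ gives, for every $z$,
$$\sigma_jv(\cdot,z)\ge V_j(\cdot-y_j)+\tau_js_j\phi_j(\cdot-y_j).\tag{16}$$
Here we dropped the contributions of $\Psi_{j'}$, $j'<j$, which have the favourable sign. Elsewhere $v=0$.

For $1\le j\le J$, define $W_j$ on $I_j$ by
$$W_j(y_{j-1}+r')=W_j(y_j-2r'):=\sigma_jO_{j-1}(r'),\qquad0\le r'\le R_j/3 .$$
This function takes equal values at partners, is bounded by $Cs_j$, and is $Cs_j/w_j$-Lipschitz. By (16), at points of $I_j$ within distance $5w_{j-1}$ of an endpoint,
$$v\ge W_j+c\tau_js_j\ \text{ near the valley},\qquad v\le W_j-c\tau_js_j\ \text{ near the peak}.\tag{17}$$

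*Claim 1. If $v(x')<0$, then either (15) holds or $S(t,t')\ge-2v(x')$.*

Since $t'$ is not high, (16) shows that $t'$ lies in the support of some $W_j$, near the valley of $I_j$, and that $|v(x')|\le Cs_j$. Both $t'$ and $t'^*$ have distance between $w_{j-1}$ and $4w_{j-1}$ from their respective endpoints, so Lemma 9(iii) applies. Let $r_1:=|t-t'^*|$.

If $r_1>w_{j-1}$, then (8) gives $S(t,t')\ge cMs_j\ge2|v(x')|$.

If $r_1\le w_{j-1}$, then (17) applies at both $t$ and $t'$. Together with Young's inequality and Lemma 9(iii), it yields
$$v(x)-v(x')\le\frac{Cs_jr_1}{w_j}-c\tau_js_j\le S(t,t')+\frac{Cs_j^2}{R_j^{\alpha-2}w_j^2}-c\tau_js_j .$$
By (8), the last two terms have a negative sum. This proves Claim 1.

*Claim 2. If $v(x)>0$, then either (15) holds or $S(t,t')\ge2v(x)$.*

If $t\notin A$, the argument is that of Claim 1 with valleys and peaks exchanged. Let $t\in A$. If $|t'-y_0|\le w_0/2$, then (16) gives $v(x')\ge s_0\ge v(x)$, and (15) holds. Otherwise Lemma 9(iv) and (8) give $S(t,t')\ge2s_0\ge2v(x)$.

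If (15) failed, the two claims and $S\ge0$ would give $S(t,t')\ge2v(x)$ and $S(t,t')\ge-2v(x')$. The average of these inequalities is (15). ∎

### The chain must move

Let $u\in\mathcal H^\beta-f_0$. For $j<J$, let $u_j(t)$ be the mean of $u(t,\cdot)$ over $T_j$. Define the normalized displacement
$$D_j(u):=\frac{\sigma_j\,u_j^{(\nu)}(y_j)}{s_jw_j^{\ell+1}} .$$
For $t\in I_0$, let $\bar v(t,z)$ be the mean of $\partial_t^ku(t^*,\cdot)$ over the cube of $T_0$ that lies in the cell of $z$.

**Lemma 11.** *For every $u\in\mathcal H^\beta-f_0$,*
$$\int_{\bar A}|\bar v-\partial_t^ku|\le C_\eta h^\alpha\Big(|D_{J-1}(u)|+M^{-1/4}\frac{\|u\|_2}\rho\Big).$$

*Proof.* Let $K_j(r):=r^\ell\phi(12r/R_j)$ for $r\ge0$. This function vanishes for $r\ge R_j/6$, and $\|K_j^{(k)}\|_2\le CR_j^{-\nu-1/2}$. For $\psi\in C^k[0,1]$, a node $y\ge y_0$ and $\varsigma\in\{1,-1,-2\}$, integrating by parts $k$ times gives
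$$\Big|\int_0^\infty\psi^{(k)}(y+\varsigma r)K_j(r)\,dr+\frac{\ell!}{\varsigma^{\ell+1}}\,\psi^{(\nu)}(y)\Big|\le CR_j^{-\nu-1/2}\|\psi\|_2 .\tag{18}$$
Here we used that $\ell$ is even. By Jensen's inequality, $\|u_j\|_2\le w_j^{-(d-1)/2}\|u\|_2$. We will also use the identity
$$\frac{R_j^{-\nu-1/2}w_j^{-(d-1)/2}}{s_jw_j^{\ell+1}}=\frac{M_j^{-\nu-1/2}}{e_j}.\tag{19}$$

*The levers.* Let $1\le j<J$ and $0\le r\le R_j/6$. Take $z\in T_{j-1}$ and $z'\in T_j$ in the same cell. The points $(y_{j-1}+r,z)$ and $(y_j-2r,z')$ have distance $R_j-3r$ in the maximum norm.

At both points $\partial_t^kf_0=g$. Indeed, only the functions $\Psi_{j'}^{(k)}$ with $j'\le j$ can be non-zero on $\mathcal N_j$, and for these $\chi_{j'}=1$ on $T_j$. The same holds with $j-1$ in place of $j$.

The two points thus form a tight pair. Averaging the resulting constraint over $z$, $z'$ and the cells gives
$$\sigma_{j-1}u_{j-1}^{(k)}(y_{j-1}+r)+\sigma_ju_j^{(k)}(y_j-2r)\ge0 .$$
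Integrate against $K_j$ and use (7), (18) and (19). This yields $D_{j-1}\le D_j+CM_j^{-\nu-1/2}e_j^{-1}\|u\|_2$. Summing with (9),
$$D_0\le D_{J-1}+CM^{-1/4}\|u\|_2/\rho .\tag{20}$$

*The interval $I_0$.* Put $\Omega(t):=K_0(\theta(t))\theta'(t)\ge0$ and $\Delta:=\bar v-\partial_t^ku$. Suppose that $\Omega(t)\ne0$, and let $z'\in T_0$ lie in the cell of $z$. By (10), the points $(t,z)$ and $(t^*,z')$ form a tight pair if $z\in T_0$. They also do so for arbitrary $z$ if $t\le1-2\eta$, since then $t^*-t\ge\eta-w_0/4\ge|z-z'|_\infty$. In both cases $\Delta(t,z)\ge0$.

Let $0\le\chi\le1$ be a smooth function of $t$, depending only on $\eta$, that equals one on $[0,1-3\eta]$ and zero on $[1-2\eta,1]$. The means of $\bar v(t,\cdot)$ over $[0,1]^{d-1}$ and over $T_0$ both equal $u_0^{(k)}(t^*)$. On $A$ we have $\Omega\ge c_\eta w_0^{\ell+1}$. Therefore
$$\begin{aligned}c_\eta w_0^{\ell+1}\int_{\bar A}|\Delta|&\le\int\chi\Omega\,\Delta\,dx+\int(1-\chi)\Omega\,\big\{u_0^{(k)}(t^*)-u_0^{(k)}(t)\big\}\,dt\\&=\int_0^\infty u_0^{(k)}(y_0-r)K_0(r)\,dr-\int\chi\Omega\,\partial_t^ku\,dx-\int(1-\chi)\Omega\,u_0^{(k)}\,dt .\end{aligned}\tag{21}$$

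The function $\Omega$ is $C^k$ and vanishes for $t\ge y_0-R_0$. Its derivatives of order below $k$ vanish at $0$. On $[0,y_0-2R_0]$ its derivatives up to order $k$ are bounded by $C$. On $[y_0-2R_0,y_0]$ we have $|\theta^{(m)}|\le CR_0^{1-m}$ for $m\le k+1$, and hence $|\Omega^{(k)}|\le CR_0^{\ell-k}$. So the $k$-th derivatives of $\chi\Omega$ and $(1-\chi)\Omega$ have $L^2$-norm at most $C_\eta R_0^{-\nu-1/2}$.

Integrate the last two terms of (21) by parts, and apply (18) to the first. By (19), the right side of (21) is at most
$$\ell!\,s_0w_0^{\ell+1}\big(D_0+C_\eta M_0^{-\nu-1/2}e_0^{-1}\|u\|_2\big).$$
The lemma follows from (7), (9) and (20). ∎

### Proof of the main theorem

It remains to prove part (ii). Fix $\xi$. By Lemma 8 there is $\Lambda\ge1$, independent of $\eta$ and $M$, such that $\|\widehat u\|_2\le\Lambda\rho$ with probability at least $1-\xi/3$.

*Lower bound for $\langle\varepsilon,\widehat u\rangle_n$.* Fix a non-zero smooth function supported in $(0,1)^d$. Let $\psi_1,\psi_2,\dots$ be its affine copies, of unchanged height, on the dyadic cubes of side $h$ in $\bar A$. There are at least $h^{-d}/2$ of them. Put
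$$\zeta:=c_1h^\beta\sum_m\operatorname{sign}\big(\langle\varepsilon,\psi_m\rangle_n\big)\psi_m .$$
For small $c_1$, Lemma 10 applies to $\zeta$.

The second moment of $\langle\varepsilon,\psi_m\rangle_n$ is of order $h^d/n$. Because $nh^d\ge1$, its fourth moment is at most $C(h^d/n)^2$. So its absolute mean is at least $c(h^d/n)^{1/2}$, and $\sum_m|\langle\varepsilon,\psi_m\rangle_n|$ has mean at least $c(nh^d)^{-1/2}$. By the Efron–Stein inequality, this sum has variance at most $C/n$.

With (4), we get $\mathcal L(\zeta)\ge(c\,c_1-Cc_1^2)\rho^2$ with probability tending to one. Fix $c_1$ so small that the right side equals $4c_2\rho^2$ with $c_2>0$. The constant $c_2$ does not depend on $\eta$ or $M$.

The functions $u_*$ and $\zeta$ have disjoint supports, so $\mathcal L(u_*+\zeta)=\mathcal L(u_*)+\mathcal L(\zeta)$. By (13) and $n^{-1/2}\le\rho$, we have $\mathrm E|\mathcal L(u_*)|\le C_\eta M^{-1/4}\rho^2$. If $M$ is large in terms of $\eta$ and $\xi$, then with probability at least $1-\xi/3$,
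$$\langle\varepsilon,\widehat u\rangle_n\ge\tfrac12\mathcal L(\widehat u)\ge\tfrac12\mathcal L(u_*+\zeta)\ge c_2\rho^2 .\tag{22}$$

*Upper bound if the chain does not move.* Call $u\in\mathcal H^\beta-f_0$ *locked* if $\|u\|_2\le\Lambda\rho$ and $|D_{J-1}(u)|\le M^{-1/4}$. Let $N\ge1$ be dyadic, put $H:=Nh/\eta^2$, and partition $A$ into dyadic intervals of length $H$.

On each of these intervals, $t^*$ varies by at most $Cw_0H$. So $\bar v(\cdot,z)$ varies by at most $C(w_0H)^\alpha=o(h^\alpha)$. On each interval and for each $z$, let $\tilde u(\cdot,z)$ be the polynomial of degree at most $k$ determined at the left endpoint as follows: its derivatives of order below $k$ agree with those of $u(\cdot,z)$, and its $k$-th derivative agrees with $\bar v(\cdot,z)$. For locked $u$, Taylor's formula and Lemma 11 give
$$\int_{\bar A}|u-\tilde u|\le C_{\eta,N,\Lambda}M^{-1/4}h^\beta .\tag{23}$$

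Start from the partition into cubes of side $h/N$. Inside $\bar A$, merge these cubes in the $t$-direction into boxes of length $H$. Let $\Pi'$ and $\Xi'$ belong to the new partition. Put $u^\circ:=(\Pi_{h/N}-\Pi_{Nh})u$, so that $\|u^\circ\|_\infty\le C(Nh)^\beta$ by (6).

Outside $\bar A$ we have $\Pi'u^\circ=u^\circ$. On $\bar A$, the projections $\Pi_{h/N}$ and $\Pi_{Nh}$ act on $\tilde u$ only through the variable $z$. Hence $(\Pi_{h/N}-\Pi_{Nh})\tilde u$ is fixed by $\Pi'$, and $\|u^\circ-\Pi'u^\circ\|_1$ is at most $C$ times the right side of (23). Using $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$,
$$\|u^\circ-\Pi'u^\circ\|_2\le C_{\eta,N,\Lambda}M^{-1/8}h^\beta .$$

Write $u=(u-u^\circ)+\Pi'u^\circ+(u^\circ-\Pi'u^\circ)$. By Lemma 7 and (5), every locked $u$ satisfies
$$\langle\varepsilon,u\rangle_n\le2\Lambda Z_N\rho^2+C(Nh)^\beta\|\Xi'\|_1+C_{\eta,N,\Lambda}M^{-1/8}h^\beta\|\Xi_{h/N}\|_2 .\tag{24}$$
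The merged boxes have volume $N^{2-d}h^d/\eta^2$, and the unmerged cubes have total volume $4\eta$. So (5) gives $\mathrm E\|\Xi'\|_1\le C_N\eta(nh^d)^{-1/2}$. By (4), the right side of (24) has mean at most
$$\big(C\Lambda N^{-\kappa}+C_N\,\eta+C_{\eta,N,\Lambda}M^{-1/8}\big)\rho^2 .$$

Choose $N$ large, then $\eta$ small, then $M$ large, so that the bracket is at most $c_2\xi/3$ and (22) holds. By Markov's inequality, with probability at least $1-\xi/3$, every locked $u$ has $\langle\varepsilon,u\rangle_n<c_2\rho^2$.

*Combining the bounds.* With probability at least $1-\xi$, the error $\widehat u$ is not locked although $\|\widehat u\|_2\le\Lambda\rho$. Then $|D_{J-1}(\widehat u)|>M^{-1/4}$. Hence there is a point $x_0\in\{y_{J-1}\}\times T_{J-1}$ with
$$|\partial_t^\nu\widehat u(x_0)|\ge M^{-1/4}s_{J-1}w_{J-1}^{\ell+1}=c_Mw^{\beta-\nu}.$$

Let $B_n$ be the $w$-neighbourhood of $\{y_{J-1}\}\times T_{J-1}$ in the maximum norm. It is non-random, lies in $[\eta/4,1-\eta/4]^d$, and has volume at most $C_\eta w^d$.

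Consider the cube of side $r\le w$ centred at $x_0$. Compare $\widehat u$ with its Taylor polynomial at $x_0$, and use the equivalence of norms on polynomials of degree at most $k$. The root mean square of $\widehat u$ over this cube is at least $c_Mr^\nu w^{\beta-\nu}-Cr^\beta$. Since $\nu\le1<\beta$, this is at least $c'_Mw^\beta$ when $r$ is a suitable small multiple of $w$. Therefore $\int_{B_n}\widehat u^2\ge c_M''w^{2\beta+d}$. As $w=C_M\rho^{2/(2\beta+d)}$, part (ii) follows. ∎

## Appendix A. Proof of Theorem 3

Here $\beta=k+1$, and $h$ now denotes $(\log n/n)^{1/(2\beta+1)}$. Let $\operatorname{TV}(v)$ be the total variation of $v$ extended by zero outside $[0,1]$.

We use the following consequence of Shadrin's theorem [13], due to Passenbrunner and Shadrin [10, Lemma 2.1]. Let $\Pi_{\mathcal S}$ be the $L^2[0,1]$-projection onto a space $\mathcal S$ of splines of degree $k$, with arbitrary consecutive knot intervals $\mathcal I_1,\mathcal I_2,\dots$. There are $C$ and $\vartheta\in(0,1)$, depending only on $k$, such that its kernel satisfies
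$$|\mathcal K_{\mathcal S}(x,y)|\le\frac{C\vartheta^{|i-j|}}{|\operatorname{conv}(\mathcal I_i\cup\mathcal I_j)|},\qquad x\in\mathcal I_i,\ y\in\mathcal I_j .\tag{25}$$

**Lemma 12.** *For every such $\mathcal S$ and every $\psi$ of bounded variation,*
$$\|\Pi_{\mathcal S}\psi\|_1\le C\|\psi\|_1,\qquad|\Pi_{\mathcal S}\psi(x)|\le\frac{C\|\psi\|_1}{\operatorname{dist}(x,\operatorname{supp}\psi)},\qquad\operatorname{TV}(\Pi_{\mathcal S}\psi)\le C\operatorname{TV}(\psi).$$

*Proof.* The first two bounds are immediate from (25). For the third, $\psi$ is a mixture of the functions $\mathbf 1_{[t,1]}$ with total mass at most $\operatorname{TV}(\psi)$. So we may take $\psi=\mathbf 1_{[t,1]}$, with $t\in\mathcal I_j$, say.

Let $\bar\psi\in\mathcal S$ be the sum of the normalized B-splines whose support meets $(t,1]$. Then $|\psi-\bar\psi|\le1$, and this difference vanishes on $\mathcal I_i$ if $|i-j|>k+1$. By (25), the function $\Pi_{\mathcal S}\psi-\psi=(\Pi_{\mathcal S}-\mathrm{id})(\psi-\bar\psi)$ is bounded by $C\vartheta^{|i-j|}$ on $\mathcal I_i$. It consists of at most two polynomial pieces on each $\mathcal I_i$, so its total variation is at most $C\sum_i\vartheta^{|i-j|}\le C$. ∎

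*A uniform deviation bound.* Let $P_n$ be the empirical design distribution and $N(I):=nP_n(I)$. Intervals pick out at most $n^2$ non-empty sets of design points. So with probability at least $1-2/n$,
$$\Big|\sum_{X_i\in I}\varepsilon_i\Big|\le\sqrt{6N(I)\log n}\qquad\text{for all intervals }I.\tag{26}$$
Apply Bernstein's inequality to the intervals with endpoints in $n^{-1}\mathbb Z$, and use monotonicity in $I$. With probability tending to one, $|(P_n-P_X)(I)|\le Ch^\beta(|I|+h)$ for all intervals. By (26), the same bound then holds for $|\langle\varepsilon,\mathbf 1_I\rangle_n|$.

Decompose a continuous function $v$ into its level sets. Their number of components integrates to at most $\operatorname{TV}(v)$. We obtain, simultaneously for all such $v$,
$$|\langle\varepsilon,v\rangle_n|+\Big|\int v\,d(P_n-P_X)\Big|\le Ch^\beta\big(\|v\|_1+h\operatorname{TV}(v)\big).\tag{27}$$
By Lemma 8 and $\rho_n=o(h^\beta)$, we may also assume that $\|\widehat u\|_2\le h^\beta$.

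*First-order conditions.* Let $\varphi_t(x):=\widehat u^{(\beta)}(t)(x-t)_+^k/k!$. By Taylor's formula, $\widehat u$ is $\int_0^1\varphi_t\,dt$ plus a polynomial of degree at most $k$.

For a Borel set $E$ and $0\le\tau\le1$, the function $\widehat f_n-\tau\int_E\varphi_t\,dt$ lies in $\mathcal H^\beta$. Indeed, its $\beta$-th derivative is almost everywhere a convex combination of $\widehat f_n^{(\beta)}$ and $f_0^{(\beta)}$. Differentiating the least squares criterion at $\tau=0$ shows that $\langle\varepsilon-\widehat u,\varphi_t\rangle_n\ge0$ for almost every $t$. The residuals are also orthogonal to the polynomials of degree at most $k$.

Let $\mathcal C$ be the convex cone generated by these polynomials and these $\varphi_t$. Then
$$\langle\widehat u,v\rangle_n\le\langle\varepsilon,v\rangle_n\qquad\text{for all }v\in\mathcal C,\tag{28}$$
and $\widehat u$ lies in the $L^2$-closure of $\mathcal C$.

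*The test function.* Let $|\widehat u(x_0)|=\|\widehat u\|_\infty$. On an interval of length $h$ in $[0,1]$ that contains $x_0$, take the kernel that reproduces the values at $x_0$ of polynomials of degree at most $k$. Let $\psi$ be this kernel times the sign of $\widehat u(x_0)$. Then
$$\|\psi\|_1\le C,\qquad\operatorname{TV}(\psi)\le C/h,\qquad\|\widehat u\|_\infty\le\int\psi\widehat u+Ch^\beta .$$

Choose a subcone $\mathcal C'\subset\mathcal C$, generated by the polynomials and finitely many $\varphi_t$, whose $L^2$-distance from $\widehat u$ is at most $h^\beta/\|\psi\|_2$. Let $v$ be the metric projection of $\psi$ onto $\mathcal C'$. The function $\psi-v$ lies in the polar cone and has norm at most $\|\psi\|_2$. Hence $\int(\psi-v)\widehat u\le h^\beta$, and
$$\|\widehat u\|_\infty\le\int v\widehat u+Ch^\beta .\tag{29}$$

Moreover, $\psi-v$ is orthogonal to the polynomials and to each generator that occurs in $v$ with a positive coefficient. Thus $v=\Pi_{\mathcal S}\psi$ for the spline space $\mathcal S$ that they span. Lemma 12 gives $\|v\|_1+h\operatorname{TV}(v)\le C$.

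*Conclusion.* By Taylor expansion, $h\|\widehat u'\|_\infty\le C(\|\widehat u\|_\infty+h^\beta)$. Therefore $\|v\widehat u\|_1+h\operatorname{TV}(v\widehat u)\le C(\|\widehat u\|_\infty+h^\beta)$. Applying (27) to $v$ and to $v\widehat u$, and using (28),
$$\int v\widehat u\,p\le Ch^\beta(1+\|\widehat u\|_\infty).$$
Let $\omega$ be the modulus of continuity of $p$, and let $r\ge2h$. Splitting the integral at distance $r$ from $x_0$ and using Lemma 12,
$$\Big|\int v\widehat u\,\big(p-p(x_0)\big)\Big|\le C\omega(r)\|\widehat u\|_\infty+C\|\widehat u\|_1/r .$$
With (29) and $\|\widehat u\|_1\le h^\beta$, we arrive at
$$\|\widehat u\|_\infty\le C(1+r^{-1})h^\beta+C\big(h^\beta+\omega(r)\big)\|\widehat u\|_\infty .$$
For a small fixed $r$ and large $n$, the last term is at most $\|\widehat u\|_\infty/2$. ∎

## Appendix B. Proof of Theorem 4

We work on the event that (26) holds and that
$$N(I)\ge nP_X(I)/4\qquad\text{for all intervals with }nP_X(I)\ge64\log n .\tag{30}$$
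To see that (30) holds with high probability, cut $[0,1]$ into $n$ intervals of $P_X$-mass $1/n$. Each interval in (30) contains a union of consecutive pieces with at least half its mass. Chernoff's inequality and a union bound show that (30) fails with probability at most $n^{-2}$.

Fix $x$, and suppose first that $t_n(x)\le1/8$. Put $y:=\widehat u(x)-3t_n(x)$, and let $I$ be the connected component of $\{\widehat u>y\}$ that contains $x$. As $\widehat u$ is $2$-Lipschitz, $I$ contains $[x\pm t_n(x)]\cap[0,1]$. By (30), $N(I)\ge\log n/(4t_n(x)^2)$.

For $\tau>0$, the function $\widehat f_n-((\widehat u-y)\wedge\tau)\mathbf 1_I$ is Lipschitz. Its derivative equals $\widehat f_n'$ or $f_0'$ almost everywhere, so it lies in $\mathcal H^1$. For small $\tau$ it lowers the fit at every design point in $I$ by exactly $\tau$. Optimality of $\widehat f_n$ therefore gives $\sum_{X_i\in I}(\varepsilon_i-\widehat u(X_i))\ge0$. By (26),
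$$y\le\sqrt{6\log n/N(I)}\le\sqrt{24}\,t_n(x).$$
Hence $\widehat u(x)\le8t_n(x)$. By symmetry, the same bound holds for $-\widehat u(x)$.

Now suppose that $t_n(x)>1/8$. The residuals sum to zero, so the empirical mean of $\widehat u$ equals that of the noise. For large $n$, (26) gives $|\widehat u(x)|\le2+\sqrt{6\log n/n}\le3\le24\,t_n(x)$. ∎
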